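\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{para}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{thm}

\title[Rational chain connectedness of globally $F$-regular varieties]
{On rational chain connectedness of globally $F$-regular varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that projective globally $F$-regular threefolds are rationally chain connected. It uses neither the minimal model program nor foliations, and it works in every dimension and every positive characteristic.
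\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Smooth Fano varieties are rationally chain connected in every characteristic, by work of Campana and Koll\'ar--Miyaoka--Mori (\cite{Campana}, \cite{KMM}). In characteristic zero the same holds for klt log Fano varieties (\cite{Zhang}, \cite{HM}). In positive characteristic, a natural counterpart of this class is formed by the globally $F$-regular varieties of Smith (\cite{Smith}, \cite{SS}). The purpose of this paper is to give a simple proof of the following theorem of Gongyo, Li, Patakfalvi, Schwede, Tanaka and Zong \cite[Theorem 0.1]{GLPSTZ}.

\begin{thm}[Section \ref{s-main}]\label{main}
Every projective globally $F$-regular threefold over an algebraically closed field of characteristic $p\geq 11$ is rationally chain connected.
\end{thm}

The argument does not use the restrictions on the dimension and on $p$, and it needs only one splitting. It proves the following statement.

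\begin{thm}[Section \ref{s-main}]\label{general}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$. Assume that there is an $\cO_X$-linear surjection
\[
F^e_*\cO_X(A)\to\cO_X
\]
for some $e>0$ and some ample Cartier divisor $A$. Then $X$ is rationally chain connected.
\end{thm}

Two approaches to Theorem \ref{main} are known. The original one uses resolution of singularities and the minimal model program for threefolds, followed by theorems of Hirokado and de Jong--Starr on the resulting Mori fiber space. The extensions to threefolds of Fano type \cite{GNT} and to globally $+$-regular threefolds \cite{OPTWX}, both for $p>5$, also rest on the minimal model program.

The second approach is due to Jovinelly, Lehmann and Riedl \cite{JLR}, who recently proved that projective globally $F$-regular varieties are rationally chain connected in all dimensions and characteristics. They show that semistable sheaves on such a variety are strongly semistable, and use $p$-closed foliations to construct a maximal purely inseparable crepant cover. To this cover they apply an existence theorem for very free curves of higher genus from their earlier work.

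The proof below uses none of these tools. Beyond basic facts such as duality for the Frobenius morphism, it quotes three general results, none of which involves $F$-singularities or a Fano condition. They are the existence of the maximal rationally chain connected (MRCC) fibration, the standard dimension estimate for spaces of morphisms, and the duality between pseudo-effective divisors and movable curves.

\begin{para}[The strategy of the proof]
Embed $X$ by a very ample divisor $A$ and put $n=\dim X$. Suppose that the base of the MRCC fibration is not a point, and pull back a non-constant function $u$ from it. For a subvariety $W$, let $\sigma(W)$ be the infimum of the ratios $m/\ell$ such that $u^\ell|_W$ is a quotient of forms of degree $m$. Let $\tau$ be the supremum of $\sigma$ over the subvarieties that meet a very general fiber, and let $Z$ be maximal among those with $\sigma(Z)$ close to $\tau$.

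Let $V$ be the normalization of $Z$ and $H_V$ the polar divisor of $u$ on $V$. For suitable numbers $t<\sigma(Z)\leq\tau<r$, we show that the following two divisors are $\bQ$-linearly equivalent to effective divisors:
\begin{align*}
-K_V-\delta A+c\,(tA-H_V)&\qquad\text{(Theorem \ref{adjunction})},\\
K_V+\tfrac{\delta}{2} A+\tfrac{n+1}{r}(rA-H_V)&\qquad\text{(Theorem \ref{bend})}.
\end{align*}
Here $c\geq 0$, and $\delta>0$ does not depend on $Z$. The first bound comes from the Frobenius splitting and the maximality of $Z$, and the second from bend and break. Their sum is a positive multiple of $tA-H_V$. This gives $\sigma(Z)\leq t$, a contradiction.

Passing to $Z$ is what deals with the singularities of $X$. The curves that we deform pass through a general point of $V$, even when $Z$ lies in the singular locus of $X$.
\end{para}

\begin{para}[Sources of the ideas]
Lowering the degree of a curve while fixing its map to the base of the MRCC fibration is the method of \cite{Campana} and \cite{KMM}, and Lemma \ref{rigid} is their relative bend and break. The use of Frobenius covers of the curve is due to Mori \cite{Mori}. Breaking a curve at many points at once by means of a large family is an idea of \cite{JLRbb}; we need only a crude form of it. Bend and break is combined with the duality of cones as in \cite{BDPP}. Theorem \ref{adjunction} is an approximate version of Schwede's $F$-adjunction \cite{Schwede}. Its proof borrows from Cascini--Tanaka--Xu \cite[Section 3]{CTX} the device of cutting down a center with a separate exponent for each power of Frobenius.
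\end{para}

\section{Preliminaries}

We work over an algebraically closed field $k$ of characteristic $p>0$. We write $F$ for the absolute Frobenius morphism, and $q$ always stands for $p^e$. Subvarieties are closed and integral. A $\bQ$-divisor on a normal variety is \emph{$\bQ$-effective} if it is $\bQ$-linearly equivalent to an effective $\bQ$-divisor; it need not be $\bQ$-Cartier.

\begin{dfn}
A normal variety $X$ is \emph{globally $F$-regular} if, for each effective divisor $D$, the map $\cO_X\to F^e_*\cO_X(D)$ has an $\cO_X$-linear left inverse for some $e>0$.
\end{dfn}

\begin{dfn}[{\cite[IV.3.2]{Kollar}}]\label{rcc}
A variety $X$ is \emph{rationally chain connected} if there are a proper family $U\to B$ of connected curves, all of whose geometric components are rational, and a morphism $U\to X$ such that $U\times_BU\to X\times X$ is dominant.
\end{dfn}

Here are the three results that we quote.

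\begin{thm}[{\cite[IV.5.2 and IV.5.2.1]{Kollar}}]\label{mrcc}
Let $X$ be a normal projective variety, with $k$ uncountable. There are a dense open set $X^0\subset X$ and a proper surjection $f\colon X^0\to Y$ onto a variety, with rationally chain connected fibers, such that the following holds. For every closed point $y$ outside a countable union of proper closed subsets of $Y$, each rational curve in $X$ that meets $f^{-1}(y)$ is contained in $f^{-1}(y)$.
\end{thm}

We fix such a countable union, and call a closed point of $X^0$ \emph{good} if its image in $Y$ lies outside it. If a subvariety contains one good point, then its very general point is good.

\begin{thm}[{\cite[I.2.16]{Kollar}}]\label{hom}
Let $V$ be a projective variety and $C$ a smooth projective curve. If the image of $g\colon C\to V$ meets the smooth locus of $V$, then
\[
\dim_{[g]}\Hom(C,V)\geq\dim\Hom(g^*\Omega_V,\cO_C)-\dim\Ext^1(g^*\Omega_V,\cO_C).
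\]
\end{thm}

By Riemann--Roch, the right hand side equals $-\deg g^*\Omega_V+(1-\gamma)\dim V$, where $\gamma$ is the genus of $C$. Here the degree of a coherent sheaf on $C$ includes the length of its torsion.

\begin{thm}[{\cite[Theorem 2.2]{BDPP}, \cite[Theorem 2.22]{FL}}]\label{bdpp}
Let $D$ be a $\bQ$-Cartier divisor on a projective variety $V$ of dimension $d$. If $D$ is not pseudo-effective, then there are a projective birational morphism $\mu\colon V'\to V$ and very ample divisors $L_i$ on $V'$ with $\mu^*D\cdot L_1\cdots L_{d-1}<0$.
\end{thm}

Positive characteristic is treated in \cite{FL} and in \cite[Section 5]{Das}. If $k$ is uncountable, we may take very general members of the $|L_i|$ and apply Bertini's theorem. Thus $D$ is pseudo-effective as soon as it has non-negative degree on every irreducible curve through a very general point of $V$.

\begin{nota}\label{notation}
Let $X\subset\bP^N$ be a normal projective variety of dimension $n$. We write $A$ for a hyperplane section and for its pullbacks. A \emph{form} is a homogeneous element of the homogeneous coordinate ring $R$ of $X$, and $I_W\subset R$ is the ideal of a subvariety $W$.

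Let $u$ be a regular function on a dense open set $X^0\subset X$. For a subvariety $W$ that meets $X^0$, put
\[
\sigma(W)=\inf\Big\{\frac m\ell\ \Big|\ \ell\geq1,\ u^\ell=\frac{s'}{s}\text{ on $W$ for forms $s\notin I_W$, $s'$ of degree $m$}\Big\}.
\]
On the normalization $V$ of $W$, we write $H_V$ for the polar divisor of $u$. The ring $\bigoplus_{m\geq0}H^0(V,mA)$ is finite over $R/I_W$ and has the same field of fractions. Hence some form $h\notin I_W$ multiplies it into $R/I_W$. We call $h$ a \emph{conductor} for $W$.
\end{nota}

\begin{lem}\label{sigma}
The function $\sigma$ has the following properties.
\begin{enumerate}
\item It is bounded.
\item If $g\colon C\to X$ is a morphism from a smooth projective curve whose image meets $X^0$, then $\deg(u\circ g)\leq\sigma(g(C))\deg g^*A$.
\item If $t>0$ is rational and $tA-H_V$ is $\bQ$-effective, then $\sigma(W)\leq t$.
\end{enumerate}
\end{lem}

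\begin{proof}
(1) Cover $X^0$ by finitely many open sets, on each of which $u$ is a quotient of forms with nowhere vanishing denominator. The largest of their degrees is a bound.

(2) If $(u\circ g)^\ell$ is a quotient of two sections of $g^*\cO_X(mA)$, then it has at most $m\deg g^*A$ poles.

(3) For some $\ell\geq1$ there is a non-zero $v\in H^0(V,t\ell A)$ such that $u^\ell v$ is also regular. Let $h$ be a conductor. For each $j\geq1$, the sections $h(u^\ell v)^j$ and $hv^j$ are restrictions of forms of degree $jt\ell+\deg h$, and their quotient is $u^{j\ell}$. Now let $j\to\infty$.
\end{proof}

\section{Frobenius maps and adjunction}

In this section we bound $K_V$ from above. We use Notation \ref{notation}.

\begin{thm}\label{adjunction}
Let $\delta$ and $t$ be positive rational numbers, and let $Z$ be a subvariety that meets $X^0$, with normalization $V$. Suppose that
\begin{enumerate}
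\item for infinitely many $q$ there is a surjection $F^e_*\cO_X(aA)\to\cO_X$ with $a\geq2\delta q$, and
\item $\sigma(Z)>t$, while $\sigma(W)<t$ for every subvariety $W\supsetneq Z$ of $X$.
\end{enumerate}
Then $-K_V-\delta A+c\,(tA-H_V)$ is $\bQ$-effective for some rational $c\geq0$.
\end{thm}

\begin{proof}
Let $\zeta$ be the generic point of $Z$. Note that a homomorphism to $\cO_Z$ is determined by its stalk at $\zeta$, and that $u$ is regular at $\zeta$. For integers $a$ and $b$ with $b\geq0$, a \emph{$q$-map of type $(a,b)$} is a non-zero $\cO_X$-linear map
\[
\psi\colon F^e_*\cO_X(aA)\to\cO_Z
\]
such that $\psi(u^b\,\cdot)$, which is defined on $X^0$, extends to all of $X$. Its \emph{weight} is $a+tb$.

A form $h$ \emph{kills} $\psi$ if $\psi(h\,\cdot)=0$. If $h$ does not kill $\psi$, then $\psi(h\,\cdot)$ is a $q$-map of type $(a-\deg h,b)$. A form outside $I_Z$ is invertible at $\zeta$, so it does not kill $\psi$. The $q$-th power of a form in $I_Z$ kills $\psi$, by linearity.

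Call a homogeneous ideal $I\subset R$ \emph{admissible} if there is a constant $\kappa$ such that, for infinitely many $q$, some $q$-map $\psi_q$ of weight at least $2\delta q-\kappa$ is killed by all forms in $I$. The zero ideal is admissible: compose the surjections in (1) with $\cO_X\to\cO_Z$ and take $b=0$. Since $R$ is Noetherian, there is a maximal admissible ideal $I$. Fix corresponding $\kappa$ and $\psi_q$. We have $I\subset I_Z$.

\begin{step}
We show that $I$ is prime.

Let $h,h'$ be forms with $hh'\in I$. If $h$ kills infinitely many $\psi_q$, then $I+(h)$ is admissible. Otherwise infinitely many of the maps $\psi_q(h\,\cdot)$ are non-zero, and they show that $I+(h')$ is admissible, with the constant $\kappa+\deg h$. By maximality, $h\in I$ or $h'\in I$. Hence $I=I_W$ for a subvariety $W\supset Z$.
\end{step}

\begin{step}
We show that $W=Z$.

Suppose not. Then $\sigma(W)<t$, so $u^\ell=s'/s$ on $W$ for forms $s\notin I$ and $s'$ of degree $m<t\ell$. We must have $s\in I_Z$, since otherwise this identity would restrict to $Z$ and give $\sigma(Z)<t$.

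Let $\psi_q$ have type $(a,b)$. As $s^q$ kills $\psi_q$, there is a largest $j\geq0$, depending on $q$, with $\psi'_q:=\psi_q(s^j\,\cdot)\neq0$. This map is killed by $I+(s)$. Because $I$ kills $\psi_q$ and $u^\ell s=s'$ on $W$, we have
\[
\psi'_q(u^{b+j\ell}\,\cdot)=\psi_q\big(u^b(s')^j\,\cdot\big)
\]
at $\zeta$, and the right hand side extends to $X$. So $\psi'_q$ is a $q$-map of type $(a-jm,\,b+j\ell)$. Its weight is
\[
a+tb+j(t\ell-m)\geq a+tb.
\]
Thus $I+(s)$ is admissible, contrary to the maximality of $I$.
\end{step}

\begin{step}
We conclude by duality on $V$.

Let $h$ be a conductor for $Z$. Choose one $\psi_q$, of type $(a,b)$, with $q$ so large that
\begin{equation}\label{weight}
a':=a-\deg h\geq\delta(q-1)-tb.
\end{equation}
By Step 2, both $\psi_q$ and $\psi_q(u^b\,\cdot)$ factor through $F^e_*\cO_Z(aA)$. Hence $\theta=\psi_q(h\,\cdot)\neq0$ and $\theta(u^b\,\cdot)$ are maps
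\[
F^e_*\cO_V(a'A)\to\cO_Z\subset\cO_V.
\]
They are $\cO_V$-linear, as one checks at the generic point. Duality for $F^e$ on the smooth locus of $V$, together with reflexivity, gives an isomorphism of $F^e_*\cO_V$-modules
\[
\mathcal{H}om_{\cO_V}\big(F^e_*\cO_V(a'A),\cO_V\big)\simeq F^e_*\cO_V\big((1-q)K_V-a'A\big).
\]
So $\theta$ is a non-zero section of $\cO_V((1-q)K_V-a'A)$ which stays regular when multiplied by $u^b$. It therefore vanishes along $bH_V$, and
\[
(1-q)K_V-a'A-bH_V
\]
is linearly equivalent to an effective divisor. Dividing by $q-1$ and using \eqref{weight}, we obtain the assertion with $c=b/(q-1)$.\qedhere
\end{step}
\end{proof}

\section{Bend and break over the MRCC fibration}

In this section we bound $K_V$ from below. No splitting is involved. We assume that $k$ is uncountable and take $f\colon X^0\to Y$ as in Theorem \ref{mrcc}, shrunk so that $Y$ is affine. We use Notation \ref{notation}, with $u$ the pullback of a regular function on $Y$.

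\begin{thm}\label{bend}
Let $r>0$ be a rational number such that $\sigma(W)\leq r$ for every subvariety $W$ containing a good point. Let $V$ be the normalization of a subvariety of dimension $d>0$ that contains a good point. Then
\[
K_V+\varepsilon A+\frac{n+1}{r}(rA-H_V)
\]
is $\bQ$-effective for every rational $\varepsilon>0$.
\end{thm}

We need two lemmas. In both, $C$ is a smooth projective curve and $o\in C$ is a closed point.

\begin{lem}\label{rigid}
Let $T$ be a variety and $G\colon C\times T\to X$ a morphism that sends $\{o\}\times T$ to a good point $x$. Then all members of the family $G$ induce the same rational map $C\dashrightarrow Y$.
\end{lem}

\begin{proof}
Any two points of $T$ lie on an irreducible curve, so we may assume that $T$ is a smooth curve, with smooth compactification $\overline T$. Blowing up points of $C\times\overline T$, we extend $G$ to a morphism $S\to X$. The fiber of $S\to C$ over $o$ is connected. One of its components is mapped to $x$, and the others are rational. Since $x$ is good, this whole fiber is mapped into $f^{-1}(f(x))\subset X^0$.

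As $S\to C$ is proper, the fibers over all points near $o$ are also mapped into $X^0$. They are proper and connected, and $Y$ is affine, so each of them is mapped to a single point of $Y$.
\end{proof}

\begin{lem}\label{degree}
In the situation of Theorem \ref{bend}, let $g\colon C\to V$ be a morphism such that $g(o)$ is a smooth point of $V$ lying over a good point. Then
\[
\deg(u\circ g)\leq r\Big(\deg g^*A+\frac{\deg g^*\Omega_V}{n+1}\Big).
\]
\end{lem}

\begin{proof}
Let $\gamma$ be the genus of $C$, let $L=g^*\cO_V(A)$, and let $\bar g\colon C\to X$ be the map induced by $g$. Consider the morphism
\[
\Hom(C,V)\to V\times\Pic(C),\qquad g'\mapsto\big(g'(o),\,g'^*\cO_V(A)\big).
\]
Its target has dimension $d+\gamma$. By Theorem \ref{hom}, its fiber through $[g]$ contains a variety $T\ni[g]$ with
\[
\dim T\geq-\deg g^*\Omega_V-(d+1)\gamma.
\]
Since $d\leq n$, we get
\begin{equation}\label{count}
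j:=\Big\lfloor\frac{\dim T}{n+1}\Big\rfloor\geq-\frac{\deg g^*\Omega_V}{n+1}-\gamma-1.
\end{equation}

Put $C^0=\bar g^{-1}(X^0)$. For $z\in C^0$, let $X_z$ be the fiber of $f$ through $\bar g(z)$; it is closed in $\bP^N$. Call a morphism $C\to X$ a \emph{lift} if it sends $z$ into $X_z$ for all but finitely many $z\in C^0$. By the valuative criterion for the proper morphism $f$, a lift does so for every $z\in C^0$. We construct a lift of degree at most $\deg L-j$.

Let $P$ be the projective space of non-zero tuples $(s_0,\dots,s_N)\in H^0(C,L)^{N+1}$ up to scaling. Let $\Sigma\subset P$ be the closed set of tuples whose value at each $z\in C^0$ lies in the affine cone over $X_z$. By Lemma \ref{rigid}, every member of $T$ induces a lift. Pulling back the coordinates of $\bP^N$ thus defines a morphism $T\to\Sigma$. It has finite fibers because $V\to X$ is finite, so $\dim\Sigma\geq(n+1)j$.

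Choose the coordinates of $\bP^N$ so that the first $n+1$ of them have no common zero on $X$, and pick distinct points $z_1,\dots,z_j\in C^0$. Since $\Sigma$ is projective, the $(n+1)j$ linear equations
\[
s_0(z_i)=\dots=s_n(z_i)=0\qquad(1\leq i\leq j)
\]
have a solution in $\Sigma$. Its value at $z_i$ lies in the cone over $X$, so all of $s_0,\dots,s_N$ vanish at $z_i$. After removing the common zeros, we obtain a lift $g_1\colon C\to X$ with $\deg g_1^*A\leq\deg L-j$.

The point $g_1(o)\in X_o$ is good, and $u\circ g_1=u\circ g$. Hence Lemma \ref{sigma}(2) and \eqref{count} give
\[
\deg(u\circ g)\leq r(\deg L-j)\leq r\Big(\deg g^*A+\frac{\deg g^*\Omega_V}{n+1}+\gamma+1\Big).
\]
Finally, apply this inequality to the composite of $g$ with the $k$-linear Frobenius morphism $C'\to C$ of degree $q$. The three degrees are multiplied by $q$, and the genus is unchanged. Divide by $q$ and let $q\to\infty$.
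\end{proof}

\begin{proof}[Proof of Theorem \ref{bend}]
Let $\pi\colon\widetilde V\to V$ be a birational morphism from a normal projective variety that dominates the graph of $u$, the Nash blow-up of $V$, and the blow-up of the Fitting ideal $\Fitt_d(\Omega_V)$. Then
\begin{itemize}
\item $u$ is a morphism $\widetilde V\to\bP^1$, so its polar divisor $\widetilde H$ is Cartier;
\item $\pi^*\Omega_V$ has a locally free quotient $\mathcal Q$ of rank $d$;
\item $\Fitt_d(\Omega_V)\cdot\cO_{\widetilde V}=\cO_{\widetilde V}(-E)$ for a Cartier divisor $E$ lying over the singular locus of $V$.
\end{itemize}
Put $\widetilde K=c_1(\mathcal Q)+E$. Since $V$ is normal, $\pi_*\widetilde K\sim K_V$ and $\pi_*\widetilde H=H_V$.

Let $\tilde g\colon C\to\widetilde V$ be the normalization of a curve through a very general point, and put $g=\pi\circ\tilde g$. The kernel of the surjection $g^*\Omega_V\to\tilde g^*\mathcal Q$ is the torsion subsheaf. Its length is $\deg\tilde g^*E$, because Fitting ideals commute with pullback. Hence $\deg g^*\Omega_V=\deg\tilde g^*\widetilde K$, and Lemma \ref{degree} says that
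\[
D=\widetilde K+\frac{n+1}{r}(r\pi^*A-\widetilde H)
\]
has non-negative degree on $C$. By Theorem \ref{bdpp}, $D$ is pseudo-effective. So $D+\varepsilon\pi^*A$ is big, and in particular $\bQ$-effective. Its push-forward to $V$ is the divisor in the statement.
\end{proof}

\section{Proof of the main theorem}\label{s-main}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $k$ is uncountable. Indeed, since $k$ is perfect, the hypothesis persists over any algebraically closed extension $k'$. Conversely, a family as in Definition \ref{rcc} over $k'$ spreads out over a finitely generated $k$-algebra, and it can then be regarded as such a family over $k$ (cf.\ \cite[IV.3.2.5]{Kollar}).

Write the given surjection as $F^{e_0}_*\cO_X(A)\to\cO_X$, and put $q_0=p^{e_0}$. Twisting it gives surjections $F^{e_0}_*\cO_X((1+q_0a)A)\to\cO_X(aA)$ for all $a$. Composing their push-forwards, we get surjections
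\[
F^{ie_0}_*\cO_X\big((1+q_0+\dots+q_0^{i-1})A\big)\to\cO_X\qquad(i\geq1).
\]
After replacing the given surjection by one of these, we may assume that $A$ is very ample. The same formula then shows that condition (1) of Theorem \ref{adjunction} holds with $\delta=1/(2q_0)$. Put
\[
\lambda=1-\frac{\delta}{2(n+1)}\in(0,1).
\]

Let $f\colon X^0\to Y$ be as in Theorem \ref{mrcc}, with $Y$ affine. If $Y$ is a point, then $X^0=X$ is rationally chain connected. Suppose that $\dim Y>0$, and let $u$ be the pullback of a non-constant regular function on $Y$. Define
\[
\tau=\sup\{\sigma(W)\mid W\text{ is a subvariety containing a good point}\}.
\]
By Lemma \ref{sigma}(1), $\tau$ is finite. It is positive by Lemma \ref{sigma}(2), applied to a curve through a good point on which $u$ is not constant.

Among the subvarieties that contain a good point and satisfy $\sigma>\lambda\tau$, choose one of maximal dimension and call it $Z$. It is not a point, since $\sigma(Z)>0$. Let $V$ be its normalization. Choose a rational number $t$ with $\lambda\tau<t<\sigma(Z)$, and put $r=t/\lambda>\tau$. Every subvariety $W\supsetneq Z$ satisfies $\sigma(W)\leq\lambda\tau<t$. So Theorems \ref{adjunction} and \ref{bend} apply, and for some $c\geq0$ the divisors
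\[
-K_V-\delta A+c\,(tA-H_V)\qquad\text{and}\qquad K_V+\frac\delta2A+\frac{n+1}{r}(rA-H_V)
\]
are $\bQ$-effective. Since $n+1-\delta/2=(n+1)t/r$, their sum is
\[
\Big(c+\frac{n+1}{r}\Big)(tA-H_V).
\]
Lemma \ref{sigma}(3) now gives $\sigma(Z)\leq t$, which contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be a hyperplane section of the threefold $X$. For some $e>0$, the map $\cO_X\to F^e_*\cO_X(A)$ has a left inverse. A left inverse is surjective, so Theorem \ref{general} applies.
\end{proof}

\begin{rem}
The surjection in Theorem \ref{general} need not split. For instance, the trace map $F_*\cO_X((1-p)K_X)\to\cO_X$ is surjective on every normal Gorenstein $F$-pure Fano variety, so these varieties are rationally chain connected. They include the smooth Fano varieties. They also include the cone in $\bP^3$ over an ordinary smooth plane cubic, which is not rationally connected.
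\end{rem}

\begin{thebibliography}{GLP$^+$15}

\bibitem[BDPP13]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[Cam92]{Campana} F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem[CTX15]{CTX} P.~Cascini, H.~Tanaka and C.~Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 1239--1272.

\bibitem[Das20]{Das} O.~Das, \emph{Finiteness of log minimal models and nef curves on $3$-folds in characteristic $p>5$}, Nagoya Math. J. \textbf{239} (2020), 76--109; arXiv:1711.10901.

\bibitem[FL17]{FL} M.~Fulger and B.~Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. \textbf{26} (2017), 43--106.

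\bibitem[GLP$^+$15]{GLPSTZ} Y.~Gongyo, Z.~Li, Zs.~Patakfalvi, K.~Schwede, H.~Tanaka and R.~Zong, \emph{On rational connectedness of globally $F$-regular threefolds}, Adv. Math. \textbf{280} (2015), 47--78.

\bibitem[GNT19]{GNT} Y.~Gongyo, Y.~Nakamura and H.~Tanaka, \emph{Rational points on log Fano threefolds over a finite field}, J. Eur. Math. Soc. \textbf{21} (2019), 3759--3795.

\bibitem[HM07]{HM} C.~D.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[JLR25]{JLRbb} E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Optimal bounds in Bend-and-Break}, preprint (2025).

\bibitem[JLR26]{JLR} E.~Jovinelly, B.~Lehmann and E.~Riedl, \emph{Globally $F$-regular varieties are rationally chain connected}, arXiv:2611.25068.

\bibitem[Kol96]{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

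\bibitem[KMM92]{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Mor79]{Mori} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem[\"OPT$^+$26]{OPTWX} E.~A.~\"Ozavc{\i}, Zs.~Patakfalvi, K.~Tucker, J.~Waldron and Z.~Xu, \emph{On rational chain connectedness of globally $+$-regular varieties}, arXiv:2602.16945.

\bibitem[Sch09]{Schwede} K.~Schwede, \emph{$F$-adjunction}, Algebra Number Theory \textbf{3} (2009), 907--950.

\bibitem[SS10]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Smi00]{Smith} K.~E.~Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

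\bibitem[Zha06]{Zhang} Q.~Zhang, \emph{Rational connectedness of log $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
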